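\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of Li's theorem on the limit of the continuity method
on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent ABSTRACT: Chi Li proved that on a toric Fano manifold the metrics
along the continuity path subconverge, modulo the torus action, to a K\"ahler
current solving a singular Monge-Amp\`ere equation attached to a face of the
moment polytope. We give a short proof of this theorem. The $C^0$-estimate comes
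from one integration by parts and a comparison of the real equation at the two
points $x$ and $2x$. It needs no John ellipsoid and no Harnack or Sobolev
inequality. The formula for the greatest Ricci lower bound is obtained at the
same time.
\end{abstract}

\section{Introduction}
Let $X$ be a Fano manifold of dimension $n$, and write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. A smooth form
$\omega\in c_1(X)$ determines a smooth volume form $\Omega$ by
\[
-dd^c\log\Omega=\omega,\qquad \int_X\Omega=\int_X\omega^n.
\]
If $\omega$ is K\"ahler with Ricci potential $h_\omega$, then
$\Omega=e^{h_\omega}\omega^n$. The continuity method asks for smooth solutions of
\begin{equation}
(\omega+dd^c\phi_t)^n=e^{-t\phi_t}\Omega,\qquad
\omega_t:=\omega+dd^c\phi_t>0.\tag*{$(*)_t$}
\end{equation}
They satisfy $Ric(\omega_t)=t\omega_t+(1-t)\omega$. For a K\"ahler form
$\omega$, let $R(X)$ be the supremum of the $t\in[0,1)$ for which $(*)_t$ has a
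solution. By Sz\'ekelyhidi \cite{S}, this number does not depend on $\omega$,
and it is the greatest lower bound for the Ricci curvature in $c_1(X)$.

Now let $X$ be toric, with reflexive polytope $\triangle\subset\R^n$. We assume
throughout that the barycenter $P_c$ of $\triangle$ is not the origin $O$;
otherwise $X$ is K\"ahler-Einstein by Wang-Zhu \cite{WZ}. The ray from $P_c$
through $O$ leaves $\triangle$ at a point $Q$.

\begin{thm}[\cite{L1}]\label{thm1}
$R(X)=|\overline{OQ}|/|\overline{P_cQ}|$.
\end{thm}

Berman-Berndtsson \cite{BB} later gave a variational proof, which allows
semipositive reference forms. The behavior of $\omega_t$ as $t\to R(X)$ was
found by Shi-Zhu \cite{SZ1} for $Bl_p\mathbb{P}^2$, and by Li \cite{L2} for all
toric Fano manifolds.

To state Li's result, let $p_1,\dots,p_N$ be lattice points of $\triangle$
which include all the vertices. The corresponding monomial sections $s_\alpha$
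of $K_X^{-1}$ have no common zero. Put
\[
\omega=dd^c\log\sum_\alpha|s_\alpha|^2,\qquad
\|s\|^2=\frac{|s|^2}{\sum_\alpha|s_\alpha|^2}.
\]
The form $\omega$ is semipositive on $X$ and positive on the open orbit. Let
$\F$ be the smallest face of $\triangle$ containing $Q$. We write $\sum'$ for a
sum over the $p_\alpha\in\F$, and $Bs(\mathfrak{L}_\F)$ for the common zero set
of the corresponding sections.

\begin{thm}[\cite{L2}]\label{thm2}
Write $R=R(X)$. Equation $(*)_t$ is solvable for $0\le t<R$. Given solutions
$\omega_t$, there are automorphisms $\sigma_t\in(\mathbb{C}^*)^n$ with the
following property. Every sequence $t_i\uparrow R$ has a subsequence along which
$\sigma_{t_i}^*\omega_{t_i}$ converges to a K\"ahler current
$\omega_\infty=\omega+dd^c\psi_\infty$, weakly on $X$ and smoothly on compact
subsets of $X\setminus Bs(\mathfrak{L}_\F)$. The potential $\psi_\infty$ lies in
$L^\infty(X)\cap C^\infty(X\setminus Bs(\mathfrak{L}_\F))$, and there are
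constants $0<b_\alpha<1$ such that, on $X$,
\begin{equation}\label{singMA}
(\omega+dd^c\psi_\infty)^n=e^{-R\psi_\infty}
\Big({\sum_\alpha}'b_\alpha\|s_\alpha\|^2\Big)^{-(1-R)}\Omega.
\end{equation}
Consequently
\begin{equation}\label{singRic}
Ric(\omega_\infty)=R\,\omega_\infty+(1-R)\,dd^c\log{\sum_\alpha}'b_\alpha|s_\alpha|^2.
\end{equation}
\end{thm}

\begin{rem}
Theorem 2 of \cite{L2} is the case where the $p_\alpha$ are exactly the
vertices. In that case $\omega$ can degenerate on the toric boundary (see
Example \ref{ex}), so we never assume that it is positive there. If all lattice
points are used, then $\omega$ is K\"ahler.
\end{rem}

The difficulty in Theorem \ref{thm2} is to bound the potentials and to identify
the face. The proof in \cite{L2} starts from the estimate of Wang-Zhu, which
rests on John's lemma and the Monge-Amp\`ere comparison principle, and takes the
face from the main proposition of \cite{L1}. It then bounds the potentials by a
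Harnack inequality. This requires a second continuity path, the functionals $I$
and $J$, and a lower bound for the Green function. A shorter known way to such
bounds is Donaldson's \cite{D}, which combines the Wang-Zhu estimate with the
Sobolev embedding on the polytope; see also \cite{SZ2,H}.

We use none of these results, and we do not assume Theorem \ref{thm1}. Three
elementary arguments take their place.
\begin{enumerate}
\item An integration by parts and the mean value inequality give the Wang-Zhu
estimate (Proposition \ref{growth}).
\item Dominated convergence in the barycenter identity gives the face
(Proposition \ref{face}).
\item The second derivative test for $2f(2x)-f(x)$, where $f$ is the solution
minus a linear function, gives the $C^0$-estimate (Proposition \ref{C0}).
\end{enumerate}
The remaining tools are general ones, all of which \cite{L2} also needs: Yau's
theorem and the openness of the path, the Chern-Lu inequality, interior elliptic
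estimates, and the Bedford-Taylor measure of a bounded potential.

Several ideas below are borrowed. Centering at a minimum point, the barycenter
identity, and the passage from a volume bound to linear growth come from
\cite{WZ,D,L1}. Cordero-Erausquin and Klartag \cite[Section 2]{CK} use the same
integration by parts to show that a Legendre transform is integrable. The
multiplicative relation among the coefficients $b_\alpha$ and the standard
estimates of Sections \ref{secC2} and \ref{secend} are as in \cite{L2}. Applying
the maximum principle to finite differences of a convex potential is familiar
from Caffarelli's work \cite{C}, where the differences are formed by
translations. We have not found the version with a dilation in the literature.

\section{The real equation and the estimate of Wang-Zhu}
We first check that the usual start of the continuity method \cite{A} works for
our semipositive $\omega$.

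\begin{lem}\label{open}
Equation $(*)_t$ is solvable for all small $t\ge0$. If it has a solution for
some $t\in(0,1)$, then that solution is $(S^1)^n$-invariant, and $(*)_{t'}$ is
solvable for all $t'$ near $t$.
\end{lem}
\begin{proof}
Let $\Delta_t=\tr_{\omega_t}dd^c$. Yau's theorem \cite{Y1} in the K\"ahler class
$c_1(X)$ gives a solution of $(*)_0$ with $\int_X\phi_0\Omega=0$. At this
solution the equation
\[
\log\frac{(\omega+dd^c\phi)^n}{\Omega}+t\phi+\int_X\phi\,\Omega=0
\]
has the invertible linearization $f\mapsto\Delta_0f+\int_Xf\Omega$. So it is
solvable for small $t>0$, and adding a constant to $\phi$ solves $(*)_t$.

For $0<t<1$ the linearization of $(*)_t$ is $\Delta_t+t$. Suppose
$\Delta_tf+tf=0$. Since $Ric(\omega_t)-t\omega_t=(1-t)\omega$, Bochner's formula
gives $\int_X|\nabla f|_\omega^2\,\omega_t^n\le0$, where $\nabla$ is the gradient
for $\omega_t$. Hence $f$ is constant on the open orbit, and so $f=0$. By the
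implicit function theorem the solution persists for nearby $t'$, and it is
isolated among the solutions of $(*)_t$. The connected group $(S^1)^n$ preserves
the equation, so it fixes every isolated solution.
\end{proof}

On the open orbit use the coordinates $x_j=\log|z_j|^2$ and $\theta_j=\arg z_j$.
Let $V=Vol(\triangle)$ and
\[
\bar v(x)=\max_{y\in\triangle}\ip{y}{x},\qquad
\tilde u_0(x)=\log\sum_\alpha e^{\ip{p_\alpha}{x}}+c_0,
\]
with $c_0$ chosen so that $\int_{\R^n}e^{-\tilde u_0}dx=V$. Then
$\omega=dd^c\tilde u_0$. With respect to $n!(2\pi)^{-n}dx\,d\theta$, the density
of $\Omega$ is $e^{-\tilde u_0}$, and that of $(dd^cu)^n$ is $\det D^2u$ for any
$u=u(x)$. So if $\phi_t$ solves $(*)_t$ with $0<t<1$, then
$u=\tilde u_0+\phi_t$ solves
\[
\det D^2u=e^{-w},\qquad w=tu+(1-t)\tilde u_0.
\]
Each of $u,\tilde u_0,w$ has positive definite Hessian and differs from $\bar v$
by a bounded function (the bound may depend on $t$). Hence each of them, minus
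$\ip{y}{\cdot}$, grows at least linearly whenever $y$ lies in the interior
$\triangle^\circ$. Their gradient maps are diffeomorphisms from $\R^n$ onto
$\triangle^\circ$. In particular they are $L$-Lipschitz, where
$L=\max_{y\in\triangle}|y|$.

Let $x_t$ be the minimum point of $w$ and $m_t=w(x_t)$. Put
\[
U(x)=u(x+x_t)-u(x_t),\qquad \tilde U(x)=\tilde u_0(x+x_t)-\tilde u_0(x_t),
\]
and $W=tU+(1-t)\tilde U$. We add a subscript $t$ when it is needed. Then
\begin{equation}\label{real}
\det D^2U=e^{-m_t-W},\qquad W\ge0,\qquad U(0)=\tilde U(0)=W(0)=0.
\end{equation}
Thus $d\mu_t=V^{-1}e^{-m_t-W}dx$ is a probability measure, which $DU$ carries to
the uniform probability measure on $\triangle$. Since $e^{-W}$ decays
exponentially and $DW$ is bounded, integration by parts gives
\begin{equation}\label{parts}
\int DW\,d\mu_t=0,\qquad \int\ip{x}{DW}\,d\mu_t=n.
\end{equation}
As $\int DU\,d\mu_t=P_c$, the first of these is the barycenter identity
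\begin{equation}\label{bary}
Q_t:=-\frac{t}{1-t}P_c=\int D\tilde U\,d\mu_t.
\end{equation}
The right side lies in $\triangle^\circ$. On the other hand, $Q_t$ reaches the
boundary point $Q$ at $t_*=|\overline{OQ}|/|\overline{P_cQ}|<1$. So $(*)_t$ has
no solution for $t_*\le t<1$. Together with Lemma \ref{open}, this shows that
\[
T:=\sup\{\tau:(*)_t\mbox{ is solvable for all }0\le t<\tau\}
\]
satisfies $0<T\le t_*$. We study the limit $t\uparrow T$, and show at the end
that $T=t_*=R(X)$. From now on $T/2\le t<T$, and $C,\kappa$ denote positive
constants independent of $t$.

\begin{prop}[cf.\ \cite{WZ}]\label{growth}
$|m_t|\le C$, and $W(x)\ge\kappa|x|-1$ on $\R^n$.
\end{prop}
\begin{proof}
The Legendre transform $U^*(y)=\max_x(\ip{y}{x}-U(x))$ is smooth on
$\triangle^\circ$, and it is nonnegative because $U(0)=0$. Convexity gives
$\ip{x}{D\tilde U}-\tilde U\ge0$, so
\[
t\,U^*(DU(x))=t\big(\ip{x}{DU}-U\big)\le\ip{x}{DW}-W\le\ip{x}{DW}.
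\]
Integrating against $\mu_t$ and using \eqref{parts}, we get
$\int_\triangle U^*dy\le nV/t$.

By \eqref{real}, $\det D^2U^*\ge e^{m_t}$, and so $\tr D^2U^*\ge ne^{m_t/n}$.
Therefore $U^*-\frac12e^{m_t/n}|y|^2$ is subharmonic. It is nonnegative at $O$.
On a fixed ball $B\Subset\triangle^\circ$ centered at $O$, the mean value
inequality gives
\[
\tfrac12e^{m_t/n}\int_B|y|^2dy\le\int_BU^*dy\le\frac{nV}{t}.
\]
Hence $m_t\le C$. The lower bound for $m_t$ follows from
$Ve^{m_t}=\int e^{-W}dx\ge\int e^{-L|x|}dx$.

The convex set $\{W\le1\}$ has volume at most $e\int e^{-W}dx\le C$, and it
contains the ball $|x|\le1/L$. With any point $x$ it therefore contains a cone
of height $|x|$ over an $(n-1)$-dimensional disc of radius $1/L$. So it lies in
a fixed ball $|x|<1/\kappa$. Outside that ball $W\ge\kappa|x|$ by convexity, and
inside it $W\ge0$.
\end{proof}

\section{The limit equation}
\subsection{Limit of the reference potentials}
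By definition,
\begin{equation}\label{bt}
\tilde U_t(x)=\log\sum_\alpha b_\alpha(t)e^{\ip{p_\alpha}{x}},\qquad
b_\alpha(t)=\frac{e^{\ip{p_\alpha}{x_t}}}{\sum_\beta e^{\ip{p_\beta}{x_t}}}.
\end{equation}
Take any sequence $t_i\uparrow T$. The numbers $m_t$ and $b_\alpha(t)$ are
bounded, and the $U_t$ are $L$-Lipschitz and vanish at $0$. After passing to a
subsequence, which we fix from now on,
\[
m_{t_i}\to m_\infty,\qquad b_\alpha(t_i)\to\bar b_\alpha,\qquad
U_{t_i}\to U_\infty\ \mbox{locally uniformly}.
\]
Since $\sum\bar b_\alpha=1$, the functions $\tilde U_{t_i}$ and $W_{t_i}$ also
converge locally uniformly to finite limits. As $T\le t_*$, the point
$Q_T=-\frac{T}{1-T}P_c$ lies in $\triangle$. Let $\F_T$ be the smallest face
containing it, with $\F_T=\triangle$ if it is an interior point.

\begin{prop}\label{face}
$\bar b_\alpha>0$ if and only if $p_\alpha\in\F_T$.
\end{prop}
\begin{proof}
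By \eqref{bary} and \eqref{bt},
\[
Q_t=\sum_\alpha\lambda_\alpha(t)p_\alpha,\qquad
\lambda_\alpha(t)=\int b_\alpha(t)e^{\ip{p_\alpha}{x}-\tilde U_t}d\mu_t.
\]
The integrands are positive and add up to $1$. The densities of $\mu_{t_i}$
converge to a positive function, and by Proposition \ref{growth} they are at
most $Ce^{-\kappa|x|}$. By dominated convergence
$\lambda_\alpha(t_i)\to\lambda_\alpha$, where
\[
Q_T=\sum_\alpha\lambda_\alpha p_\alpha,\qquad \sum_\alpha\lambda_\alpha=1,\qquad
\lambda_\alpha>0\iff\bar b_\alpha>0.
\]
Since $\F_T$ is a face containing $Q_T$, it contains every $p_\alpha$ with
$\bar b_\alpha>0$.

Conversely, $Q_T$ lies in the relative interior of $\F_T$. So it is also a
convex combination $\sum_{p_\alpha\in\F_T}\nu_\alpha p_\alpha$ with all
$\nu_\alpha>0$. By \eqref{bt}, $\log b_\alpha(t)$ is an affine function of
$p_\alpha$, and hence
\[
\prod_{p_\alpha\in\F_T}b_\alpha(t_i)^{\nu_\alpha}
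=\prod_{\lambda_\alpha>0}b_\alpha(t_i)^{\lambda_\alpha}.
\]
The right side has a positive limit. Thus $\bar b_\alpha>0$ for every
$p_\alpha\in\F_T$.
\end{proof}

\subsection{Back to the complex equation}
Let $\sigma_t$ be the automorphism $z_j\mapsto e^{(x_t)_j/2}z_j$, which acts by
$x\mapsto x+x_t$. Put
\[
\psi_t=U_t-\tilde u_0,\qquad
S_t=\sum_\alpha b_\alpha(t)\|s_\alpha\|^2=e^{\tilde U_t-\tilde u_0+c_0}.
\]
Up to a constant, $\psi_t$ equals $\sigma_t^*\phi_t+\log S_t$. So it extends
smoothly to $X$, and $\sigma_t^*\omega_t=\omega+dd^c\psi_t$. Equation
\eqref{real} becomes
\begin{equation}\label{complex}
(\omega+dd^c\psi_t)^n=e^{-t\psi_t-m_t+(1-t)c_0}\,S_t^{-(1-t)}\,\Omega.
\end{equation}
The functions $S_{t_i}$ converge in $C^\infty(X)$ to
$S_\infty=\sum_\alpha\bar b_\alpha\|s_\alpha\|^2$. By Proposition \ref{face},
$Z=\{S_\infty=0\}$ is the common zero set of the $s_\alpha$ with
$p_\alpha\in\F_T$. It is an analytic set disjoint from the open orbit.

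\section{Proof of Theorem \ref{thm2}}
\subsection{\texorpdfstring{$C^0$}{C0}-estimate}
\begin{prop}\label{C0}
$\bar v-C\le U\le\bar v$ on $\R^n$. Hence $|\psi_t|\le C$ on $X$.
\end{prop}
\begin{proof}
The upper bound holds because $U(0)=0$ and $DU\in\triangle$. For the lower
bound, fix $y\in\triangle^\circ$ and put
\[
f(x)=U(x)-\ip{y}{x},\qquad G(x)=2f(2x)-f(x).
\]
The convex functions $f$ and $W$ vanish at $0$, so $f(2x)\ge2f(x)$ and
$W(2x)\ge2W(x)$. In particular $G\ge3f$. Since $f\to+\infty$ at infinity, $G$
attains its minimum at some point $a$. There $D^2G(a)\ge0$, which says that
\[
8\,D^2U(2a)\ge D^2U(a)>0.
\]
Taking determinants and using \eqref{real}, we get
\[
n\log8\ge W(2a)-W(a)\ge W(a).
\]
By Proposition \ref{growth}, $|a|\le(1+n\log8)/\kappa$. Now let $q$ be the
minimum point of $f$. As $f(q/2)\ge f(q)$ and $|Df|\le2L$,
\[
f(q)\ge2f(q)-f(q/2)=G(q/2)\ge G(a)\ge3f(a)\ge-6L|a|.
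\]
So $U(x)\ge\ip{y}{x}-C$ for all $x$, with $C$ independent of $y$ and $t$. Taking
the supremum over $y$ gives $U\ge\bar v-C$. The bound for $\psi_t$ follows
because $\tilde u_0-\bar v$ is bounded.
\end{proof}

\subsection{Partial \texorpdfstring{$C^2$}{C2}-estimate}\label{secC2}
Fix a K\"ahler form $\eta=\omega+dd^c\chi$ with $\chi\in C^\infty(X)$. We use the
Chern-Lu inequality \cite{Lu,Y2} in the following form. There is a constant
$A\ge0$, depending only on the curvature of $\eta$, such that every K\"ahler form
$\omega'$ with $Ric(\omega')\ge0$ satisfies
\[
\Delta'\log\tr_{\omega'}\eta\ge-A\tr_{\omega'}\eta,\qquad
\mbox{where }\Delta'=\tr_{\omega'}dd^c.
\]
This applies to $\omega'=\sigma_t^*\omega_t$, because $Ric(\omega_t)\ge0$. Since
$\Delta'(\psi_t-\chi)=n-\tr_{\omega'}\eta$, we obtain
\[
\Delta'\big(\log\tr_{\omega'}\eta-(A+1)(\psi_t-\chi)\big)
\ge\tr_{\omega'}\eta-n(A+1).
\]
So $\tr_{\omega'}\eta\le n(A+1)$ at a maximum point of the function in
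parentheses. By Proposition \ref{C0} it follows that $\tr_{\omega'}\eta\le C$ on
$X$. This bounds the eigenvalues of $\omega'$ with respect to $\eta$ from below.
Their product is at most $CS_t^{-(1-t)}$, by \eqref{complex} and Propositions
\ref{growth} and \ref{C0}. Therefore
\begin{equation}\label{C2}
C^{-1}\eta\le\omega+dd^c\psi_t\le CS_t^{-(1-t)}\eta.
\end{equation}

\subsection{Higher order estimates and end of the proof}\label{secend}
We recall the complex Evans-Krylov estimate, as stated in
\cite[Theorem 1.1]{W}. Let $v$ be a $C^2$ plurisubharmonic function on the unit
ball with $\det(v_{j\bar k})=g$, and let $0<\gamma'<\gamma<1$. Then the
$C^{2,\gamma'}$ norm of $v$ on the ball of radius $1/2$ is bounded in terms of
$n,\gamma,\gamma'$, a positive lower bound for $g$, and upper bounds for $|v|$,
for the Laplacian of $v$ and for $\|g^{1/n}\|_{C^\gamma}$.

On a small coordinate ball with closure in $X\setminus Z$, let $v$ be
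$\psi_{t_i}$ plus a local potential of $\omega$. By Proposition \ref{C0} and
\eqref{C2}, $v$ and its Laplacian are bounded independently of $i$. So $v$ is
bounded in $C^1$ on smaller balls. There the right side of \eqref{complex} is
bounded in $C^1$ and bounded away from zero, and the estimate just quoted
applies. Differentiating \eqref{complex} and applying Schauder's estimates, we
find that $\psi_{t_i}$ is bounded in $C^k_{loc}(X\setminus Z)$ for every $k$.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
On the open orbit $\psi_{t_i}\to U_\infty-\tilde u_0$. By the bounds above,
$\psi_{t_i}$ converges in $C^\infty_{loc}(X\setminus Z)$ to a function $\psi$.

Suppose that $T<t_*$. Then $\F_T=\triangle$, so all $\bar b_\alpha$ are positive
and $Z$ is empty. The numbers
$\ip{p_\alpha-p_\beta}{x_{t_i}}=\log(b_\alpha(t_i)/b_\beta(t_i))$ converge, and
hence so do $x_{t_i}$ and $\sigma_{t_i}$. Thus $\omega_{t_i}$ itself converges
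smoothly on $X$, and its limit is K\"ahler by \eqref{C2}. Then
$\phi_{t_i}=-t_i^{-1}\log(\omega_{t_i}^n/\Omega)$ converges smoothly to a
solution of $(*)_T$. By Lemma \ref{open}, this contradicts the definition of $T$.

So $T=t_*$ and $\F_T=\F$, which gives $Z=Bs(\mathfrak{L}_\F)$. We have also shown
that $(*)_t$, for $0\le t<1$, is solvable exactly when $t<t_*$. This holds for
every choice of the $p_\alpha$. Choosing all lattice points makes $\omega$
K\"ahler, so $R=R(X)=t_*$. This proves Theorem \ref{thm1}.

By Proposition \ref{C0}, $\psi$ is bounded and $\psi_{t_i}\to\psi$ in $L^1(X)$.
Hence $\sigma_{t_i}^*\omega_{t_i}$ converges weakly to
$\omega_\infty=\omega+dd^c\psi$. By \eqref{C2}, $\omega_\infty\ge C^{-1}\eta$. So
$\omega_\infty$ is a K\"ahler current, and $\psi$ extends across $Z$ as a bounded
$\omega$-plurisubharmonic function. Passing to the limit in \eqref{complex} gives
\[
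(\omega+dd^c\psi)^n=e^{-R\psi-c}\,S_\infty^{-(1-R)}\,\Omega
\quad\mbox{on }X\setminus Z,\qquad c=m_\infty-(1-R)c_0.
\]
The Monge-Amp\`ere measure of a bounded potential puts no mass on a proper
analytic subset \cite{BT}, so this identity holds on all of $X$. It becomes
\eqref{singMA} when we set
\[
b_\alpha=\tfrac12\bar b_\alpha,\qquad
\psi_\infty=\psi+\frac{c+(1-R)\log2}{R}.
\]
The factor $\frac12$ ensures that $b_\alpha<1$ even when $\F$ is a vertex.
Finally, applying $-dd^c\log$ to the density in \eqref{singMA} gives
\eqref{singRic} in the sense of currents.
\end{proof}

\section{Example}
\begin{exmp}\label{ex}
For $X=Bl_p\mathbb{P}^2$ (compare \cite{S,SZ1,L2}), the vertices of $\triangle$
are $(-1,0)$, $(0,-1)$, $(2,-1)$ and $(-1,2)$. Here
$P_c=(\frac1{12},\frac1{12})$ and $Q=(-\frac12,-\frac12)$, so $R(X)=\frac67$.
The face $\F$ is the edge joining the first two vertices. Let $D_\infty$ be the
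divisor of the opposite edge.

That edge has lattice length $3$. If only the vertices are used, $\omega$
restricts on $D_\infty$ to $dd^c\log(1+|\zeta|^6)$ in an affine coordinate
$\zeta$, and this vanishes at $\zeta=0$. If all lattice points are used, $\omega$
is K\"ahler. Theorem \ref{thm2} applies to both choices.

In both cases the sum $\sum'$ has two terms. Their sections vanish to order two
along $D_\infty$ and have no other common zero. If $z$ is a local equation of
$D_\infty$, the density in \eqref{singMA} is therefore comparable to
$|z|^{-4/7}$, as for the volume form of a cone of angle $2\pi\cdot\frac57$.
\end{exmp}

\begin{thebibliography}{99}
\bibitem{A} T. Aubin, R\'eduction du cas positif de l'\'equation de
Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la
d\'emonstration d'une in\'egalit\'e, J. Funct. Anal. 57 (1984), 143--153.
\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic
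functions, Acta Math. 149 (1982), 1--40.
\bibitem{BB} R. Berman and B. Berndtsson, Real Monge-Amp\`ere equations and
K\"ahler-Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse
Math. 22 (2013), 649--711.
\bibitem{C} L. Caffarelli, Monotonicity properties of optimal transportation and
the FKG and related inequalities, Comm. Math. Phys. 214 (2000), 547--563.
\bibitem{CK} D. Cordero-Erausquin and B. Klartag, Moment measures, J. Funct.
Anal. 268 (2015), 3834--3866.
\bibitem{D} S. K. Donaldson, K\"ahler geometry on toric manifolds, and some
other manifolds with large symmetry, arXiv:0803.0985.
\bibitem{H} J. Hultgren, Coupled K\"ahler-Ricci solitons on toric Fano
manifolds, arXiv:1711.09881.
\bibitem{L1} C. Li, Greatest lower bounds on Ricci curvature for toric Fano
manifolds, Adv. Math. 226 (2011), 4921--4932.
\bibitem{L2} C. Li, On the limit behavior of metrics in the continuity method
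for the K\"ahler-Einstein problem on a toric Fano manifold, Compositio Math. 148
(2012), 1985--2003. Our references are to the version arXiv:1012.5229.
\bibitem{Lu} Y.-C. Lu, Holomorphic mappings of complex manifolds, J.
Differential Geom. 2 (1968), 299--312.
\bibitem{SZ1} Y. Shi and X. Zhu, An example of a singular metric arising from
the blow-up limit in the continuity approach to K\"ahler-Einstein metrics,
Pacific J. Math. 250 (2011), 191--203.
\bibitem{SZ2} Y. Shi and X. Zhu, K\"ahler-Ricci solitons on toric Fano
orbifolds, arXiv:1102.2764.
\bibitem{S} G. Sz\'ekelyhidi, Greatest lower bounds on the Ricci curvature of
Fano manifolds, Compositio Math. 147 (2011), 319--331.
\bibitem{WZ} X.-J. Wang and X. Zhu, K\"ahler-Ricci solitons on toric manifolds
with positive first Chern class, Adv. Math. 188 (2004), 87--103.
\bibitem{W} Y. Wang, On the $C^{2,\alpha}$ regularity of the complex
Monge-Amp\`ere equations, Math. Res. Lett. 19 (2012), 939--946; arXiv:1111.0902.
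\bibitem{Y1} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge-Amp\`ere equation, I, Comm. Pure Appl. Math. 31 (1978),
339--411.
\bibitem{Y2} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds, Amer. J.
Math. 100 (1978), 197--203.
\end{thebibliography}
\end{document}
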